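\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\BN}{\mathsf{BN}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
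\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+(2,\RR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[BN reconstruction of moduli spaces of sheaves]{Brill--Noether reconstruction of moduli spaces\\ of sheaves on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano threefold of Picard rank one, of genus $g\geq 6$ if its index is one. We prove that every moduli stack of Gieseker semistable torsion-free sheaves on $X$ is isomorphic to an entire Brill--Noether locus in a Bridgeland moduli stack of the Kuznetsov component $\Ku(X)$. As an application, every Hilbert scheme of points or curves on a prime Fano threefold of genus $7$ is isomorphic, as a scheme, to a classical Brill--Noether locus of stable bundles on a curve of genus $7$.
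\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bondal and Orlov \cite{BO}, a smooth Fano variety $X$ can be recovered from $\Db(X)$. For most Fano threefolds of Picard rank one, removing two exceptional bundles from $\Db(X)$ leaves a category $\Ku(X)$, the \emph{Kuznetsov component}, which behaves like the derived category of a curve and sometimes is one. How much of the geometry of the threefold is visible on this ``curve''?

The first answers concern $X$ itself. Mukai \cite{Muk} realized the prime Fano threefolds of genus $7$ and $9$ as Brill--Noether loci of rank two bundles on curves. Jacovskis, Liu and Zhang \cite{JLZ} extended this to every index one prime Fano threefold of genus $g\geq6$. They showed that $X$ is the locus, in a Bridgeland moduli space of $\Ku(X)$, where the group $\Ext^1(-,i^!\cE)$ jumps. Here $\cE$ is the Mukai bundle and $i^!$ is the right adjoint of $i\colon\Ku(X)\hookrightarrow\Db(X)$. An analogue for del Pezzo threefolds is proved in \cite{FLZ}.

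Since $X$ is the moduli space of ideal sheaves of its points, one can ask the same question for any moduli space of sheaves on $X$. Earlier results treat particular classes. For example, Brambilla and Faenzi \cite{BF7} showed in genus $7$ that a component of the moduli space of rank two sheaves with $c_1=1$ and $c_2\geq 6$ is birational to a component of a Brill--Noether locus, with an isomorphism for $c_2=6$. See \cite{BF9} for genus $9$ and \cite{CF} for instantons.

In this paper, we answer the question for every Chern character of positive rank. Let $X$ be a smooth complex Fano threefold with $\mathrm{Pic}(X)=\ZZ H$. If the index is one, we assume that $g\geq 6$ and let $\cE$ be the Mukai bundle. Otherwise we set $\cE=\oh_X$. This covers $13$ of the $17$ families. We have
\[
\Db(X)=\langle \oh_X(-H),\Ku(X),\cE\rangle ,
\]
and we write $\pr\colon\Db(X)\to\Ku(X)$ for the projection to the middle component. Let $\sigma$ be the stability condition on $\Ku(X)$ constructed by Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS}, or any member of its $\GLt$-orbit. In index one, these are precisely the Serre-invariant stability conditions.

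\begin{Thm}[{Theorems \ref{thm:embedding} and \ref{thm:BN}}]\label{thm:main}
Let $v$ be a numerical class of positive rank on $X$, and let $\fM_H(v)$ be the stack of Gieseker semistable sheaves of class $v$. For every $k\gg0$, set
\[
\xi=\pr(v(kH)),\qquad n=\chi(\cE,v(kH)).
\]
There is a phase $\phi$ such that the stack $\fM_\sigma(\xi)$ of $\sigma$-semistable objects of class $\xi$ and phase $\phi$ has the following properties.
\begin{enumerate}
\item Every $K\in\fM_\sigma(\xi)$ satisfies $\dim\Ext^1(K,i^!\cE)\leq n$.
\item The functor $F\mapsto\pr(F(kH))$ induces an isomorphism of stacks
\[
\fM_H(v)\ \cong\ \BN(\xi,n):=\{K\in\fM_\sigma(\xi)\mid \dim\Ext^1(K,i^!\cE)\geq n\},
\]
where the right-hand side carries its determinantal structure.
\item This isomorphism identifies Gieseker stable sheaves with $\sigma$-stable objects.
\end{enumerate}
\end{Thm}

The moduli space is thus the whole Brill--Noether locus, with all its components and nilpotents, and $X$ need not be general. In particular, all Hilbert schemes of points and curves on $X$ are Brill--Noether loci.

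In index one we have $\pr(I_x)=i^*\oh_x[-1]$, so the reconstruction theorem of \cite{JLZ} is the instance $v=[I_x]$, $k=0$ of the description in (2). Our proof needs $k$ to be large and does not reprove that instance. We do not make the bound on $k$ explicit, and we do not treat torsion sheaves.

In genus $7$ we have $\Ku(X)\simeq\Db(\Gamma)$ for a curve $\Gamma$ of genus $7$, and every curve of genus $7$ without a $g^1_4$ occurs in this way \cite{Kuz,Muk}. Theorem~\ref{thm:main} then becomes a statement in classical Brill--Noether theory. Let $B_\Gamma(\rho,d,n)$ be the stack of semistable bundles on $\Gamma$ of rank $\rho$ and degree $d$ with at least $n$ independent sections.

\begin{Thm}[{Theorem \ref{thm:genus7}}]\label{thm:intro7}
Let $X$ be a prime Fano threefold of genus $7$. Every stack $\fM_H(v)$ with $\rk v>0$ is isomorphic to $B_\Gamma(\rho,d,n)$ for infinitely many explicit triples $(\rho,d,n)$.
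\end{Thm}

\begin{Cor}\label{cor:hilb}
Fix $m\geq0$. For $k\gg0$, the Hilbert scheme $\Hilb^m(X)$ is isomorphic to the Brill--Noether scheme of stable bundles on $\Gamma$ with
\begin{align*}
\rho&=6k^3+15k^2+14k+5-3m,\\
d&=24k^3+66k^2+66k+24-12m,\\
n&=10k^3+27k^2+27k+10-5m .
\end{align*}
No semistable bundle of this rank and degree has more than $n$ independent sections.
\end{Cor}

For $k=0$ and $m=1$ these formulas give $(2,12,5)$, which is Mukai's description of $X$.

The proof places all the relevant objects in a single abelian category. We construct a Bridgeland stability condition on $X$ for which $\oh_X(-H)[2]$, $\cE[1]$ and the class $v(kH)$ have the same phase. Let $\cS$ be the category of semistable objects of that phase. We show that $\cS\cap\Ku(X)$ consists of the $\sigma$-semistable objects of one phase. The Brill--Noether condition then says that $\cE[1]^{\oplus n}$ is a quotient of $K$ in $\cS$. It says nothing directly about the multiplicity of $\oh_X(-H)[2]$, and the main step (Proposition~\ref{prop:structure}) is to show that this multiplicity, and the remaining factor, are nevertheless forced.

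Our main input is Li's proof \cite{Li19} of the Bayer--Macr\`i--Toda inequality \cite{BMT}. The idea of encoding stability conditions by interlacing polynomials is also due to Li \cite{Li25}. Proposition~\ref{prop:sheaves} is a version of the asymptotic comparison of Gieseker and Bridgeland stability in \cite{JM}. The use of large twists to embed moduli of sheaves into moduli of simpler objects goes back to \cite{AK}.

\subsection{Organization}
Section~\ref{sec:fano} introduces the threefolds and the functor $\pr$. In Section~\ref{sec:stab}, we review the stability conditions on $X$ and on $\Ku(X)$ and compare them. In Section~\ref{sec:embedding}, we prove that projections of large twists of semistable sheaves are semistable. In Section~\ref{sec:BN}, we identify their image with the Brill--Noether locus. Section~\ref{sec:seven} treats genus $7$. The appendix contains the computations for the Mukai bundle.

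\subsection*{Notation and conventions}
\begin{itemize}
\item We work over $\CC$, and functors are derived. We write $\hom$ and $\ext^j$ for dimensions, and $\cN(-)$ for numerical Grothendieck groups.
\item If $\cP$ is a slicing and $I$ is an interval, then $\cP(I)$ consists of the objects whose Harder--Narasimhan (HN) factors have phases in $I$.
\item A torsion-free sheaf is \emph{$2$-Gieseker semistable} if it is semistable for the reduced Hilbert polynomial with the constant term removed.
\end{itemize}

\section{Fano threefolds and their Kuznetsov components}\label{sec:fano}

\subsection{Semiorthogonal decompositions}
Let $X$ and $\cE$ be as in the introduction, and write $-K_X=\iota H$. When $\iota=1$, the bundle $\cE$ is the restriction of the tautological subbundle of a Grassmannian. It is exceptional and slope stable; see \cite[Section 3]{JLZ} for its Chern character. Set
\[
\cL=\oh_X(-H),\qquad \cL'=\cL\otimes\omega_X^{-1}.
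\]
Then $(\cE,\cL')$ is an exceptional pair, and $\Ku(X)$ is defined by
\[
\Db(X)=\langle\Ku(X),\cE,\cL'\rangle=\langle\cL,\Ku(X),\cE\rangle .
\]
The group $\cN(\Ku(X))$ has rank two. The projection is $\pr=\bL_{\cE}\circ\bR_{\cL}$. By Serre duality and $\RHom(\cE,\cL)=0$, the two mutation triangles are
\begin{equation}\label{eq:pr}
\cL[2]\otimes\RHom(\cL',G)\to\bR_{\cL}G\to G,\qquad
\bR_{\cL}G\to\pr(G)\to\cE[1]\otimes\RHom(\cE,G).
\end{equation}
The functor $\pr$ kills $\cL$ and $\cE$, and is the identity on $\Ku(X)$. For $K\in\Ku(X)$, adjunction gives $\Ext^1(K,i^!\cE)=\Hom(K,\cE[1])$.

\subsection{Chern characters and polynomials}
We use coordinates in which $\cL$ has slope zero. For $G\in\Db(X)$, define $a,b,c,e$ by
\[
\ch(G(H))=(a,\ bH,\ cH^2,\ eH^3),
\]
and put $\mu=b/a$ and $\Delta=b^2-2ac$. Both $a$ and $b$ are integers. For a polynomial $p=p_0+p_1u+p_2u^2+p_3u^3$, set
\[
p[G]=p_0a+p_1b+2p_2c+6p_3e .
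\]
The vector $\gamma(x)=(1,x,x^2/2,x^3/6)$ satisfies $p[\gamma(x)]=p(x)$. In particular $p[\cL]=p(0)$. The twisted Chern characters are $b^x=(u-x)[G]$, $c^x=\frac12(u-x)^2[G]$ and $e^x=\frac16(u-x)^3[G]$, so that
\begin{equation}\label{eq:taylor}
p[G]=a\,p(x)+b^xp'(x)+c^xp''(x)+e^xp'''(x).
\end{equation}

Let $t=2c(\cE)/b(\cE)$. Then $q=u(u-t)$ vanishes on both $\cL$ and $\cE$. The values are as follows.
\[
\begin{array}{c|cccc}
 & \iota=1,\ g\text{ even} & \iota=1,\ g=7 & \iota=1,\ g=9 & \iota\geq2\\ \hline
(a,b,c)(\cE) & (2,1,\frac{g-4}{4g-4}) & (5,3,\frac12) & (3,2,\frac12) & (1,1,\frac12)\\[2pt]
t & \frac{g-4}{2g-2} & \frac13 & \frac12 & 1
\end{array}
\]

\section{Bridgeland stability conditions}\label{sec:stab}

\subsection{Tilt stability}
We follow \cite{BMT,BMS}, with the parameter $\beta$ shifted by one to match our slopes. We write a point $(\alpha,\beta)$ with $\alpha>0$ also as $s=(s_1,s_2)=(\beta-\alpha,\beta+\alpha)$, and set $q_s=(u-s_1)(u-s_2)$. The tilt slope on $\Coh^\beta(X)$ is
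\[
\nu(G)=q_s[G]/b^\beta(G),
\]
with $\nu=+\infty$ if $b^\beta=0$. Let $\cA_s$ be the heart generated by the tilt-semistable objects with $\nu>0$ and the shifts $G[1]$ of those with $\nu\leq0$. We use the following results.

\begin{enumerate}
\item[(T1)] Tilt-semistable objects satisfy $\Delta\geq0$, and tilt stability is open. For a class with $a\neq0$, the walls other than $\beta=\mu$ form two bounded families of nested semicircles surrounding the points $\mu\pm\sqrt{\Delta}/|a|$. For $a=0$, they are semicircles centered at $c/b$. A Jordan--H\"older filtration at one point of a wall remains one along the wall \cite{BMS,Maci}.
\item[(T2)] If $a>0$, $\beta<\mu$, and $(\alpha,\beta)$ lies outside all walls, then the tilt-semistable objects are the $2$-Gieseker semistable sheaves. A slope stable bundle, or its shift, is tilt-stable for $\alpha\gg0$. For line bundles this holds for all $\alpha$ \cite[Lemma 2.7, Corollary 3.11]{BMS}, \cite[Proposition 4.8]{BBF}.
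\item[(T3)] Tilt-semistable objects satisfy $\alpha^2\Delta+4(c^\beta)^2-6b^\beta e^\beta\geq0$ \cite{Li19}, \cite[Theorem 4.2]{BMS}.
\end{enumerate}

We will apply the two inequalities in the following form.

\begin{Lem}\label{lem:decomp}
Let $G\in\Coh^\beta(X)$ be tilt-semistable of finite slope $\nu$, and let $u_1<\beta<u_2$ be the roots of $q_s-\nu\cdot(u-\beta)$. They increase with $\nu$ and satisfy $(u_2-\beta)(\beta-u_1)=\alpha^2$. There are real numbers $y_1,y_2,z\geq0$, with $y_1+y_2>0$, such that for every $p$ of degree at most three,
\[
p[G]=y_2\,p(u_2)-y_1\,p(u_1)-p_3z .
\]
\end{Lem}

\begin{proof}
The assertions about the roots are immediate. The polynomial $(u-u_1)(u-u_2)$ vanishes on $G$, so the formula holds for unique real $y_1,y_2,z$. We have
\[
\Delta=y_1y_2(u_2-u_1)^2\geq0,\qquad b^\beta=y_2(u_2-\beta)+y_1(\beta-u_1)>0,
\]
which gives the signs of $y_1,y_2$. The quadratic form in (T3) vanishes on $y_2\gamma(u_2)-y_1\gamma(u_1)$, because $(u_2-\beta)(\beta-u_1)=\alpha^2$. Its value on $G$ is therefore $b^\beta z$, and $z\geq0$.
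\end{proof}

\subsection{Stability conditions on $X$}
Let $p$ be a monic cubic with $p(s_1)>0>p(s_2)$. By (T3) and \cite[Theorem 8.2, Proposition 8.10]{BMS}, the pair
\[
\tau(s,p)=\bigl(\cA_s,\ Z=-p[\,\cdot\,]+\sqrt{-1}\,q_s[\,\cdot\,]\bigr)
\]
is a Bridgeland stability condition on $\Db(X)$, depending continuously on $(s,p)$. Adding a multiple of $q_s$ to $p$ does not change the semistable objects.

The next lemma is a variant of \cite[Lemma 4.7]{BM}.

\begin{Lem}\label{lem:hearts}
Let $(Z,\cP)$ be a stability condition and let $\cB\subset\cP(\psi-\frac32,\psi+\frac12)$ be the heart of a bounded t-structure. If $Z(\cB)$ lies in the closed half-plane of phases $[\psi-1,\psi]$, then $\cB\subset\cP[\psi-1,\psi]$.
\end{Lem}

\begin{proof}
We may take $\psi=1$. For $G\in\cB$, let $A\to G\to B$ be the triangle with $A\in\cP(1,\frac32)$ and $B\in\cP(-\frac12,1]$. Comparing phases shows that the $\cB$-cohomology of $B$ lies in degrees $\geq-1$, and that of $A$ in degrees $-1,0$. The long exact sequence gives $\cH^{-1}_{\cB}(A)=0$, so $A\in\cB$. If $A\neq 0$, then $\operatorname{Im}Z(A)<0$, which is impossible. The dual argument excludes negative phases.
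\end{proof}

Suppose that $p$ has real roots $t_1<t_2<t_3$. Then $\tau(s,p)$ is defined for $t_1<s_1<t_2<s_2<t_3$. Let $\cS_p$ be the abelian category of $\tau(s,p)$-semistable objects of phase $\frac12$. It consists of the objects $G\in\cA_s$ such that $p[G]=0$ and $p[G']\leq0$ for all $G'\subset G$.

\begin{Lem}\label{lem:independent}
The category $\cS_p$ does not depend on $s$.
\end{Lem}

\begin{proof}
Let $\cP,\cP'$ be the slicings for nearby $s,s'$. The two central charges have the same real part, so Lemma~\ref{lem:hearts} gives $\cP'(-\frac12,\frac12]\subset\cP[-\frac12,\frac12]$. An object of $\cP'(\frac12)$ thus lies in $\cP(0,\frac12]$ and is killed by $p$. Hence it lies in $\cP(\frac12)$. We conclude by symmetry and connectedness.
\end{proof}

\subsection{Stability conditions on Kuznetsov components}
Let $s^0=(0,t)$, that is, $\alpha=\beta=t/2$. The following lemma is proved in the appendix.

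\begin{Lem}\label{lem:tilt}
At $s^0$, the objects $\cE\otimes\omega_X[1]$, $\cL[1]$, $\cE$ and $\cL'$ lie in $\Coh^\beta(X)$ and are tilt-stable, with
\[
\nu(\cE\otimes\omega_X[1])<0=\nu(\cL[1])=\nu(\cE)<\nu(\cL')<+\infty .
\]
\end{Lem}

Let $s^1$ be a point with $\beta=t/2$ and with $\alpha$ rational and slightly smaller than $t/2$. Then $\cA_{s^1}$ contains $\cE$, $\cL'$, $\cE\otimes\omega_X[2]$ and $\cL[2]$. By \cite[Proposition 5.1]{BLMS},
\[
\sigma=\bigl(\cA_{s^1}\cap\Ku(X),\ b^{t/2}+\sqrt{-1}\,q_{s^1}[\,\cdot\,]\bigr)
\]
is a stability condition on $\Ku(X)$. We denote its slicing by $\cQ$. Only its $\GLt$-orbit will matter. It is Serre-invariant for $\iota=1$ by \cite[Theorem 3.18]{PR} and \cite[Proposition 4.10]{JLZ}, and for $\iota=2$ by \cite{PY}. For $\iota=1$ there is only one such orbit; see \cite[Theorem 4.14]{JLZ}.

\subsection{Comparison of the two stability conditions}
Put $\kappa=6e(\cE)/b(\cE)$, and consider the cubics
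\[
p_\lambda=u^3-\kappa u-\lambda\,u(u-t).
\]
They vanish on $\cL$ and $\cE$. For $\lambda\gg0$ their roots are
\begin{equation}\label{eq:roots}
t_1=0,\qquad t_2=t+O(1/\lambda),\qquad t_3=\lambda-t_2 .
\end{equation}
We write $\cS_\lambda=\cS_{p_\lambda}$.

\begin{Prop}\label{prop:compare}
For $\lambda\gg0$, the following hold.
\begin{enumerate}
\item The objects $\cL[2]$ and $\cE[1]$ are simple objects of $\cS_\lambda$.
\item There is $\phi_\lambda\in\RR$ such that $\cS_\lambda\cap\Ku(X)=\cQ(\phi_\lambda)$.
\end{enumerate}
As $\lambda\to\infty$, the numbers $\phi_\lambda$ converge to a phase of the class $[\pr(\oh_x)]$.
\end{Prop}

\begin{proof}
Choose a polynomial $\ell$ of degree at most one such that $f=u^3-\kappa u+\ell$ satisfies $f(0)>0>f(t)$. Write $\tau_s=\tau(s,f)=(Z_s,\cP_s)$.

\medskip\noindent\textbf{Step 1}: the point $s^0$.

Let $G$ be $\cL[1]$ or $\cE$. We claim that $G[1]$ is simple in $\cA_{s^0}$. An exact sequence $0\to A\to G[1]\to B\to0$ gives an exact sequence
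\[
0\to\cH^{-1}(A)\to G\to\cH^{-1}(B)\to\cH^0(A)\to0
\]
in $\Coh^\beta(X)$. The polynomial $q$ vanishes on all terms, so $\cH^0(A)$ is a zero-dimensional sheaf. Since $G$ is tilt-stable, $\cH^{-1}(A)$ is $G$ or $0$. In the first case $B=0$. In the second case $A=0$, because $\Hom(\oh_x,G[1])=0$ for all $x\in X$. This proves the claim.

Thus $\cL[2]$ and $\cE[1]$ are $\tau_{s^0}$-stable of phase $1$. By Lemma~\ref{lem:tilt} and local freeness, $\cL'$ and $\cE\otimes\omega_X[2]$ have no subobjects of phase $1$. Fix $0<\epsilon<\frac18$ such that both lie in $\cP_{s^0}(4\epsilon,1-4\epsilon)$.

\medskip\noindent\textbf{Step 2}: nearby points.

Consider the class
\[
w=[\pr(\oh_x)]=[\oh_x]+[\cL[2]]+\rk(\cE)\,[\cE[1]].
\]
It satisfies $q[w]=0$, $-f[w]<0$ and $b^{t/2}(w)<0$. Moreover, $q$ is nonzero on $\cN(\Ku(X))$, since it is nonzero on $\cN(X)$ and kills $\cL,\cE$. Hence $(-f,q)$ and $(b^{t/2},q)$ are coordinate systems on $\cN(\Ku(X))_\RR$ with the same orientation. For $s^1$ close to $s^0$, it follows that $(\cA_{s^1}\cap\Ku(X),Z_{s^1})$ is a stability condition in the orbit of $\sigma$. Acting by elements close to the identity, we obtain for each $s$ near $s^0$ a stability condition $(Z_s,\cQ_s)$ on $\Ku(X)$ in that orbit.

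We work in a neighborhood of $s^0$, containing $s^1$, on which $\cL[2]$ and $\cE[1]$ stay stable. We also require any two of the slicings $\cP_s$, and any two of the $\cQ_s$, to be at distance less than $\epsilon$.

At $s^1$, the inclusion of $\Ku(X)$ is t-exact and preserves the central charge. So it takes subobjects and quotients to subobjects and quotients of the same phase, and $\Ku(X)\cap\cP_{s^1}(I)\subset\cQ_{s^1}(I)$ for every interval $I$. Therefore
\begin{equation}\label{eq:close}
\Ku(X)\cap\cP_s[x,y]\subset\cQ_s(x-2\epsilon,y+2\epsilon).
\end{equation}

\medskip\noindent\textbf{Step 3}: the choice of $s$.

Define $s=s(\lambda)$ by $q_s=q+\ell/\lambda$. Then $s\to s^0$ as $\lambda\to\infty$, and $p_\lambda=f-\lambda q_s$. Hence $\cS_\lambda=\cP_s(\psi)$, where $\psi\in(0,1)$ is the phase of $-\lambda+\sqrt{-1}$. Note that $\psi\to1$. The objects $\cL[2]$ and $\cE[1]$ are $\tau_s$-stable, have phases near $1$, and are killed by $p_\lambda$. So their phase is $\psi$. This proves (1).

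\medskip\noindent\textbf{Step 4}: the induced heart.

The object $\cE[1]$ is simple and rigid in $\cP_s(\psi-1,\psi]$, so its finite direct sums form a torsion class. Let $\cB\subset\cP_s[\psi-1,\psi]$ be the corresponding tilt. Its objects are the extensions
\begin{equation}\label{eq:tiltB}
B'\to B\to\cE^{\oplus j},\qquad B'\in\cP_s(\psi-1,\psi],\quad\Hom(\cE[1],B')=0 .
\end{equation}
The heart $\cB$ contains $\cE$, $\cL'$, $\cE\otimes\omega_X[2]$ and $\cL[2]$. By Serre duality, $\Ext^j(\cE,B)=\Ext^j(\cL',B)=0$ for $B\in\cB$ and $j\geq2$. These are the hypotheses of \cite[Lemma 4.3]{BLMS}, which shows that $\cK=\cB\cap\Ku(X)$ is the heart of a bounded t-structure on $\Ku(X)$. By \eqref{eq:close} and Lemma~\ref{lem:hearts},
\[
\cK\subset\cQ_s[\psi-1,\psi].
\]

Let $\cK_0\subset\cK$ consist of the objects killed by $p_\lambda$. Clearly $\cS_\lambda\cap\Ku(X)\subset\cK_0$. Conversely, let $B\in\cK_0$. In \eqref{eq:tiltB} we then have $B'\in\cP_s(\psi)$, and
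\[
\Ext^1(\cE,B')=\Hom(B',\cE\otimes\omega_X[2])^\vee=0
\]
by comparison of phases. So \eqref{eq:tiltB} splits, and $j=0$ because $B\in\Ku(X)$. Thus $\cK_0=\cS_\lambda\cap\Ku(X)$.

An object of $\cK_0$ lies in $\cQ_s(\psi-2\epsilon,\psi]$ by \eqref{eq:close}, and its central charge has phase $\psi$. Hence $\cK_0\subset\cQ_s(\psi)$.

Finally, let $K\in\cQ_s(\psi)$. By comparison of phases, there is a triangle $A[1]\to K\to B$ with $A,B\in\cK$. As an extension of $A[2]$ by $K$, the object $B$ has phases at least $\psi$. So $B\in\cQ_s(\psi)$, and then $A,B\in\cK_0\subset\cQ_s(\psi)$. This forces the map $A[1]\to K$ to vanish, whence $A=0$ and $K\in\cK_0$.

We have shown that $\cS_\lambda\cap\Ku(X)=\cQ_s(\psi)$, which proves (2). The last assertion follows from $s\to s^0$, $\psi\to1$ and $Z_{s^0}(w)\in\RR_{<0}$.
\end{proof}

\section{Embedding Gieseker moduli spaces into Bridgeland moduli spaces}\label{sec:embedding}

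\subsection{Choice of parameters}
Fix a class $v$ of rank $r>0$, and write $v_k=v(kH)$. In this section and the next, $k$ is large, and all constants in $O(\cdot)$ depend only on $X$ and $v$. Put $m=\mu(v_k)=k+O(1)$. The numbers
\[
c_v=c^m(v_k),\qquad e_v=e^m(v_k)
\]
do not depend on $k$. Define $\lambda$ by $p_\lambda[v_k]=0$, and abbreviate $p=p_\lambda$, $\cS=\cS_\lambda$ and $\phi=\phi_\lambda$. By \eqref{eq:taylor},
\[
\lambda=\frac{m^3+O(m)}{m^2-tm+O(1)}=m+t+O(1/k).
\]
Thus Proposition~\ref{prop:compare} applies, and \eqref{eq:roots} gives
\begin{equation}\label{eq:p}
p=u(u-t_2)(u-t_3),\qquad t_2=t+O(1/k),\qquad t_3=m+O(1/k),\qquad p''(m)=4k+O(1).
\end{equation}

By Lemma~\ref{lem:independent}, we may describe $\cS$ using any admissible $s$. From now on we take
\[
\beta=\tfrac34t,\qquad \alpha^2=\beta(t_2-\beta).
\]
Then $s_1\to\frac{3-\sqrt3}{4}t$ and $s_2\to\frac{3+\sqrt3}{4}t$, so that
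\[
0<s_1<\beta<t_2<s_2<\iota<t_3 .
\]
In particular $\cL'\in\cA_s$. The number $\beta$ is rational and independent of $k$. In Lemma~\ref{lem:decomp} we now have
\begin{equation}\label{eq:signs}
u_1>0\iff u_2>t_2,\qquad\qquad \nu>0\iff u_1>s_1\iff u_2>s_2 .
\end{equation}

\begin{Lem}\label{lem:bounded}
Fix $C>0$. There is a constant $C'$ such that, for $k\gg0$, the following hold for every object $G$ with $0<a(G)\leq r$, $\mu(G)=m$ and $c^m(G)\geq-C$.
\begin{enumerate}
\item $G$ is a tilt-semistable object of $\Coh^\beta(X)$ if and only if it is a $2$-Gieseker semistable sheaf.
\item If $G$ is a slope semistable sheaf, then $G\in\cA_s$ and $e^m(G)\leq C'$.
\end{enumerate}
\end{Lem}

\begin{proof}
In either case $\Delta\geq0$ gives $c^m(G)\leq0$. So $\ch_{\leq2}(G(-kH))$ lies in a finite set independent of $k$. The point $(\alpha,\beta-k)$ eventually lies outside all walls for these classes, and (1) follows from (T2). Applying (T3) at a fixed point outside these walls bounds $e^m$ from above for the $2$-Gieseker semistable sheaves. They have $\nu>0$ by \eqref{eq:taylor}. A slope semistable sheaf as in (2) is an extension of at most $r$ such sheaves.
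\end{proof}

For a class $G$ of positive rank and slope $m$, put
\[
\delta_c(G)=\frac{c^m(G)}{a(G)}-\frac{c_v}{r},\qquad \delta_e(G)=\frac{e^m(G)}{a(G)}-\frac{e_v}{r}.
\]
The lexicographic sign of $(\delta_c,\delta_e)$ compares the reduced Hilbert polynomials of $G$ and $v_k$. If $a(G)\leq r$, then $\delta_c$ lies in a discrete set independent of $k$. By \eqref{eq:taylor},
\begin{equation}\label{eq:gieseker}
p[G]/a(G)=\delta_c(G)\,p''(m)+6\,\delta_e(G).
\end{equation}

\subsection{Stability of large twists}

\begin{Prop}\label{prop:sheaves}
For $k\gg0$, every Gieseker semistable sheaf $F$ of class $v_k$ lies in $\cS$. It is simple in $\cS$ if and only if it is Gieseker stable.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:bounded}, $F$ is tilt-semistable and lies in $\cA_s$. Let $G\subset F$ be a nonzero subobject in $\cA_s$ all of whose HN factors for $\tau(s,p)$ have phase at least $\frac12$. Equivalently, $p\geq0$ on every quotient of $G$. We will show that $G$ is a subsheaf with the same reduced Hilbert polynomial as $F$.

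The object $G$ lies in $\Coh^\beta(X)$. The kernel $Y$ of $G\to F$ in $\Coh^\beta(X)$ has all tilt slopes $\leq0$. In particular, all tilt slopes of $G$ are finite and positive. The last tilt HN factor of $G$ is a quotient in $\cA_s$, so $p\geq0$ on it. Its roots satisfy $0<u_1<t_2<u_2$, so Lemma~\ref{lem:decomp} forces $u_2\geq t_3$. Hence every tilt HN factor of $G$ has $u_2\geq t_3$.

Let $\nu_3$ be the slope corresponding to $u_2=t_3$. The formula $\nu=(u_2-\beta)-\alpha^2/(u_2-\beta)$ gives $\nu_3=k+O(1)$. The roots of $F$ satisfy $r(m-u_1)(m-u_2)+2c_v=0$, so $u_2(F)=m+O(1/k)$ and $\nu(F)-\nu_3=O(1/k)$. For the image $I=G/Y\subset F$, we get
\[
\nu_3\bigl(b^\beta(Y)+b^\beta(I)\bigr)\leq q_s[G]\leq q_s[I]\leq\nu(F)\,b^\beta(I).
\]
As $b^\beta(I)\leq b^\beta(F)=O(k)$, this gives $b^\beta(Y)=O(1/k)$. Since $\beta$ is a fixed rational number, $b^\beta(Y)=0$, and so $Y=0$.

Thus $G$ is a sheaf. Let $J$ and $I'$ be the kernel and image of $G\to F$ in $\Coh(X)$. Then $J$ is torsion-free with $b^\beta(J)\leq0$. Applying Lemma~\ref{lem:decomp} to the factors of $G$, we find
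\[
a(G)(t_3-\beta)\leq b^\beta(G)\leq b^\beta(I')\leq a(I')(m-\beta).
\]
By \eqref{eq:p} and $a(I')\leq r$, we have $a(G)\leq a(I')$. So $J=0$ and $G$ is a subsheaf. The same inequalities give $t_3\leq\mu(G)\leq m$, and hence $\mu(G)=m$.

The inequality $\nu(G)\geq\nu_3$ says that $\bigl((u-u_1)(u-t_3)\bigr)[G]\geq0$ for some $u_1\in(0,\beta)$. By \eqref{eq:taylor}, $c^m(G)$ is bounded below. So $e^m(G)$ is bounded above, by Lemma~\ref{lem:bounded}. Since $F$ is Gieseker semistable, $(\delta_c(G),\delta_e(G))\leq(0,0)$. On the other hand $p[G]\geq0$. For $k\gg0$, \eqref{eq:gieseker} now forces $\delta_c(G)=\delta_e(G)=0$, as claimed.

Taking $G$ to be the first HN factor of $F$ shows that $F\in\cS$. Taking $G$ to be a subobject in $\cS$ shows that stable sheaves are simple. Finally, the Jordan--H\"older factors of a strictly semistable $F$ have classes $\frac jr v_k$ with $0<j<r$. These classes define the same $\lambda$, so the factors lie in $\cS$ for $k\gg0$, and $F$ is not simple.
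\end{proof}

\subsection{Stability of projections}
By boundedness of $\fM_H(v)$, we may assume that $\RHom(\cL,F)$, $\RHom(\cL',F)$ and $\RHom(\cE,F)$ are concentrated in degree zero for all $F\in\fM_H(v_k)$. Recall that $n=\chi(\cE,v_k)$.

\begin{Thm}\label{thm:embedding}
Let $k\gg0$ and $F\in\fM_H(v_k)$. Then $\pr(F)$ is $\sigma$-semistable of phase $\phi$, and $\ext^1(\pr(F),i^!\cE)=n$. Moreover, $\pr(F)$ is $\sigma$-stable if and only if $F$ is Gieseker stable.
\end{Thm}

\begin{proof}
By Propositions~\ref{prop:compare} and~\ref{prop:sheaves}, the triangles \eqref{eq:pr} for $F$ are exact sequences in $\cS$. Hence $\pr(F)\in\cS\cap\Ku(X)=\cQ(\phi)$. The Jordan--H\"older factors of $\bR_\cL F$ are sheaves or copies of $\cL[2]$. So $\Hom(\bR_\cL F,\cE[1])=0$, and
\[
\Hom(\pr(F),\cE[1])=\Hom(\cE,F)^\vee .
\]

Suppose that $F$ is stable, and let $0\to K'\to\pr(F)\to K''\to0$ be exact in $\cQ(\phi)$. One of $K',K''$ has only $\cL[2]$ and $\cE[1]$ as Jordan--H\"older factors in $\cS$. It is killed by $\pr$ and lies in $\Ku(X)$, so it is zero. Thus $\pr(F)$ is stable. If $F$ is strictly semistable, then $\pr$ takes its Jordan--H\"older filtration to a nontrivial filtration in $\cQ(\phi)$.
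\end{proof}

\section{Gieseker moduli spaces as Brill--Noether loci}\label{sec:BN}

Let $\fM_\sigma(\xi)$ be the stack of objects of $\cQ(\phi)$ with class $\xi=\pr(v_k)$; see \cite{BLMNPS}. Let $K$ be a family of such objects over a scheme $T$, and let $\pi\colon X\times T\to T$ be the projection. Since the objects $K_t$ and $\cE[1]$ lie in $\cS$, the fibers of the perfect complex $\pi_*\mathcal{H}om(K,\cE[1])$ have no cohomology in negative degrees. Therefore the sheaf
\[
\cW_K=\cH^0\bigl((\pi_*\mathcal{H}om(K,\cE[1]))^\vee\bigr)
\]
commutes with base change. Its fibers are the spaces $\Ext^1(K_t,i^!\cE)^\vee$.

\begin{Def}
The \emph{Brill--Noether locus} $\BN(\xi,n)\subset\fM_\sigma(\xi)$ is the closed substack defined by the Fitting ideal $\mathrm{Fitt}_{n-1}(\cW_K)$.
\end{Def}

Our goal in this section is the following.

\begin{Thm}\label{thm:BN}
For $k\gg0$, every $K\in\fM_\sigma(\xi)$ satisfies $\ext^1(K,i^!\cE)\leq n$, and $\pr$ induces an isomorphism $\fM_H(v_k)\cong\BN(\xi,n)$.
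\end{Thm}

\subsection{Recognizing sheaves}
The following proposition contains the converse of Proposition~\ref{prop:sheaves}. The essential point is that the rank of $G$ is not prescribed.

\begin{Prop}\label{prop:structure}
For $k\gg0$, the following holds. Let $G\in\cS$ have class $v_k+j[\cL]$ for some $j\in\ZZ$, and suppose that $\Hom(\cL[2],G)=0$. Then $j=0$ and $G$ is a Gieseker semistable sheaf.
\end{Prop}

\begin{proof}
Let $Y$ and $G^0$ be the cohomology objects of $G$ in degrees $-1$ and $0$ with respect to $\Coh^\beta(X)$. Let $G_0\subset G^0$ be the part of infinite tilt slope, possibly zero. Let $G_1,\dots,G_N$ be the other tilt HN factors of $G^0$, in order of decreasing slope. We write $u_{1,i},u_{2,i},y_{1,i},y_{2,i},z_i$ for the numbers attached to $G_i$ by Lemma~\ref{lem:decomp}. Since $G\in\cS$, the partial sums
\[
S_i=p[Y[1]]+p[G_0]+\dots+p[G_i]
\]
satisfy $S_i\leq0$ and $S_N=0$.

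We test $G$ against the polynomial $h=u(u-t_3)$. It kills $\cL$, so by \eqref{eq:taylor} and \eqref{eq:p},
\begin{equation}\label{eq:h}
h[G]=h[v_k]=r\,m(m-t_3)+2c_v=O(1).
\end{equation}

\medskip\noindent\textbf{Step 1}: $h[G]$ is a sum of nonnegative terms.

Suppose that $Y\neq0$, and let $Y_1$ be its first tilt HN factor. Then $Y_1[1]\subset G$, so $p[Y_1]\geq0$. If $Y_1$ had $u_1>0$, then \eqref{eq:signs} would give $0<u_1<t_2<u_2\leq s_2$, and Lemma~\ref{lem:decomp} would give $p[Y_1]<0$. Hence every factor $Y'$ of $Y$ has $u_1\leq0$ and $\beta<u_2\leq t_2$. It follows that
\begin{equation}\label{eq:Y}
b(Y')=y_2u_2+y_1|u_1|\geq0,\qquad h[Y'[1]]\geq(t_3-t_2)\,b(Y').
\end{equation}

The object $G_0$ is an extension of a sheaf of dimension at most one by the shift of a slope semistable sheaf of slope $\beta$. If the latter sheaf has rank $y\geq0$, then the Bogomolov inequality gives
\begin{equation}\label{eq:G0}
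h[G_0]\geq y\,\beta(t_3-\beta).
\end{equation}

For $i\geq1$ we have $s_1<u_{1,i}<\beta$ and $u_{2,i}>s_2$. Set $w_0=0$ and
\[
w_i=\frac1{u_{2,i}-t_2},\qquad D_i=w_i\bigl(y_{1,i}\,p(u_{1,i})+z_i\bigr)\geq0 .
\]
The $w_i$ increase with $i$. Since $p=(u-t_2)h$, Lemma~\ref{lem:decomp} gives
\[
y_{2,i}\,h(u_{2,i})=w_i\,p[G_i]+D_i .
\]
Summation by parts yields, for $1\leq l\leq N$,
\begin{equation}\label{eq:abel}
\sum_{i=1}^l y_{2,i}\,h(u_{2,i})=w_lS_l+\sum_{i=0}^{l-1}(w_{i+1}-w_i)|S_i|+\sum_{i=1}^lD_i .
\end{equation}
Taking $l=N$, we obtain
\begin{equation}\label{eq:sum}
h[G]=h[Y[1]]+h[G_0]+\sum_{i=1}^N y_{1,i}\,u_{1,i}(t_3-u_{1,i})+\sum_{i=0}^{N-1}(w_{i+1}-w_i)|S_i|+\sum_{i=1}^ND_i .
\end{equation}
All five terms are nonnegative. By \eqref{eq:h}, each of them is $O(1)$.

\medskip\noindent\textbf{Step 2}: $Y=0$, and $G_0$ is a sheaf of dimension at most one.

The numbers $y$ and $b(Y')$ are integers, and $t_3\to\infty$. So they vanish, by \eqref{eq:Y} and \eqref{eq:G0}. This proves the assertion about $G_0$, and shows that $c(G_0)=\frac12h[G_0]=O(1)$. It also shows that each factor of $Y$ has $y_2=0$ and $u_1=0$. As $p[Y]\geq0$, each factor has $z=0$ as well. Thus $Y[1]$ is a subobject of $G$ in $\cS$ whose class is a nonnegative multiple of $[\cL]$.

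For any $M\in\cS$ and $l\geq2$ we have
\[
\Ext^l(M,\cL[2])=\Hom(\cL'[l-1],M)^\vee=0,
\]
because $\cL'\in\cA_s$. If $[M]$ is a positive multiple of $[\cL]$, then $\chi(M,\cL[2])>0$, so $M$ surjects onto the simple object $\cL[2]$. By induction, $M$ is a direct sum of copies of $\cL[2]$. Since $\Hom(\cL[2],G)=0$, we conclude that $Y=0$.

\medskip\noindent\textbf{Step 3}: for $i\geq1$, the factor $G_i$ has positive rank and $u_{2,i}=m+O(1/k)$.

The third term of \eqref{eq:sum} gives
\begin{equation}\label{eq:y1}
\sum_i y_{1,i}=O(1/k).
\end{equation}
The indices with $h(u_{2,i})>0$ form an initial segment. By \eqref{eq:abel}, the sum of $y_{2,i}h(u_{2,i})$ over this segment is $O(1)$, and so is the sum over all indices. Therefore
\begin{equation}\label{eq:y2}
\sum_i y_{2,i}\,u_{2,i}\,|u_{2,i}-t_3|=O(1).
\end{equation}

Fix $i$ and drop it from the notation. The rank $a=y_2-y_1$ is an integer, so $a\geq0$ by \eqref{eq:y1}. If $a\geq1$, then $y_2\geq1$. As $u_2>s_2$ is bounded away from zero, \eqref{eq:y2} gives $u_2=t_3+O(1/k)$, as required.

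Suppose that $a=0$. Then $y_1=y_2=b/(2R)$, where $R=(u_2-u_1)/2$ and $b$ is a positive integer. Since $y_2u_2\geq b$, \eqref{eq:y2} gives $u_2=k+O(1)$. Thus $R=k/2+O(1)$. Now \eqref{eq:y1} gives $b=O(1)$, and the bound on $D_i$ gives $z=O(k)$.

We claim that this class has no wall of radius $R'>b/2$. On a wall, some Jordan--H\"older factor has positive rank, and so has $y_2\geq1$ there. The numbers $y_2$ of the factors are nonnegative and add up to $b/(2R')$. This proves the claim.

Consequently, $G_i$ is still tilt-semistable on the semicircle of radius $b$ centered at $x=c/b$. On the semicircle of radius $R'$, Lemma~\ref{lem:decomp} reads
\[
6e=b(3x^2+R'^2)-z(R').
\]
From $z(b)\geq0$ we get $z=z(R)\geq b(R^2-b^2)$. This grows like $k^2$, which contradicts $z=O(k)$.

\medskip\noindent\textbf{Step 4}: $j=0$, and $G$ is a slope semistable sheaf.

We have $b(G_i)=a(G_i)u_{2,i}+y_{1,i}(u_{2,i}-u_{1,i})$. Summing, and using Step 3 and \eqref{eq:y1}, we find
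\[
rm=b(G)=a(G)\bigl(m+O(1/k)\bigr)+O(1).
\]
Hence $a(G)=r$, that is, $j=0$. Moreover, the numbers $b(G_i)-a(G_i)m$ lie in $\frac1r\ZZ$, are at least $-O(1/k)$, and add up to zero. So $\mu(G_i)=m$ for all $i\geq1$.

The numbers $c^m(G_i)$ for $i\geq1$ are nonpositive, with sum $c_v-c(G_0)=O(1)$. By Lemma~\ref{lem:bounded}, these $G_i$ are $2$-Gieseker semistable sheaves with $e^m(G_i)$ bounded above. Therefore $e^m(G_0)=e_v-\sum_{i\geq1}e^m(G_i)$ is bounded below. On the other hand,
\[
0\geq S_0=p[G_0]=c(G_0)\,p''(m)+6\,e^m(G_0).
\]
For $k\gg0$ this forces $c(G_0)=0$, and then $G_0=0$. So $G$ is a slope semistable sheaf of class $v_k$.

\medskip\noindent\textbf{Step 5}: $G$ is Gieseker semistable.

Otherwise, let $G'$ be its maximal destabilizing subsheaf. Both $G'$ and $G/G'$ are slope semistable of slope $m$, with $c^m\geq c_v$. By Lemma~\ref{lem:bounded}, $G'$ is a subobject of $G$ in $\cA_s$, and $\delta_e(G')=O(1)$. Since $(\delta_c(G'),\delta_e(G'))>(0,0)$, \eqref{eq:gieseker} gives $p[G']>0$ for $k\gg0$. This contradicts $G\in\cS$.
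\end{proof}

\subsection{Proof of Theorem \ref{thm:BN}}
Let $K\in\fM_\sigma(\xi)$ satisfy $\hom(K,\cE[1])\geq n$. By Proposition~\ref{prop:compare}, $K$ lies in $\cS$, where $\cE[1]$ is simple. So $n$ independent morphisms define a surjection $K\to\cE[1]^{\oplus n}$ in $\cS$. Let $M$ be its kernel. By \eqref{eq:pr}, $[M]-v_k$ is a multiple of $[\cL]$.

Let $F$ be the cokernel in $\cS$ of the injection $\cL[2]\otimes\Hom(\cL[2],M)\to M$. As $\cL$ is rigid, $\Hom(\cL[2],F)=0$. Proposition~\ref{prop:structure} shows that $F\in\fM_H(v_k)$. Since $\pr$ kills $\cL$ and $\cE$, we have $K\cong\pr(F)$. By Theorem~\ref{thm:embedding}, $\hom(K,\cE[1])=n$. This proves the bound, and shows that every point of $\BN(\xi,n)$ comes from a sheaf.

It remains to carry out both constructions in families. The functor $\pr$ and the triangles \eqref{eq:pr} make sense over any base $T$ and commute with base change. Let $F$ be a $T$-point of $\fM_H(v_k)$. The fibers of $\pi_*\mathcal{H}om(\bR_\cL F,\cE[1])$ have cohomology only in positive degrees. Hence \eqref{eq:pr} identifies $\cW_{\pr(F)}$ with $\pi_*(\cE^\vee\otimes F)$, which is locally free of rank $n$. So $\pr(F)$ is a $T$-point of $\BN(\xi,n)$.

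Conversely, let $K$ be a $T$-point of $\BN(\xi,n)$. All fibers of $\cW_K$ have dimension $n$, and $\mathrm{Fitt}_{n-1}(\cW_K)=0$. Thus $\cW_K$ is locally free of rank $n$. Define $M$ by the canonical triangle
\[
M\to K\to\cE[1]\boxtimes\cW_K .
\]
For a closed point $t\in T$ we have $K_t\cong\pr(F_t)$ and $M_t\cong\bR_\cL F_t$, with $F_t\in\fM_H(v_k)$. By \eqref{eq:pr}, the complex $\RHom(\cL[2],M_t)$ has cohomology $\Hom(\cL',F_t)$ in degree $0$ and $\Hom(\cL,F_t)$ in degree $2$, and no other cohomology. So $\cW'=\cH^0(\pi_*\mathcal{H}om(\cL[2],M))$ is locally free and commutes with base change. The cone $F$ of $\cL[2]\boxtimes\cW'\to M$ has derived fibers $F_t$. It is therefore a $T$-flat family of semistable sheaves.

By construction, $\pr(F)\cong K$ functorially in $K$. If we start from $K=\pr(F)$, the two triangles just constructed are those of \eqref{eq:pr}, so we recover $F$. The two morphisms of stacks are thus mutually inverse. \qed

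\medskip
Together with Theorem~\ref{thm:embedding} and the isomorphism $\fM_H(v)\cong\fM_H(v_k)$, this proves Theorem~\ref{thm:main}.

\section{The genus 7 case}\label{sec:seven}

Let $X$ have index one and genus $7$. By \cite{Kuz}, there is an equivalence $\Db(\Gamma)\simeq\Ku(X)$ of Fourier--Mukai type. It takes points of $\Gamma$ to rank two bundles with Chern character
\[
P=\bigl(2,-H,\tfrac1{12}H^2,\tfrac1{24}H^3\bigr).
\]
By \cite{Mac}, $\sigma$ corresponds to slope stability on $\Gamma$, up to the action of $\GLt$. In this section, Chern characters are not twisted.

\begin{Thm}\label{thm:genus7}
Let $\rk v>0$ and $k\gg0$, and write $\ch(v(kH))=(r,xH,yH^2,zH^3)$. Set
\[
\rho=36z+30y+14x+5r,\quad d=144z+132y+66x+24r,\quad n=60z+54y+27x+10r .
\]
Then $\fM_H(v)\cong B_\Gamma(\rho,d,n)$, with stable sheaves corresponding to stable bundles, and $B_\Gamma(\rho,d,n+1)$ is empty.
\end{Thm}

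\begin{proof}
We have $H^3=12$, $H\cdot c_2(X)=24$ and $\ch(\cE)=(5,-2H,0,\frac1{12}H^3)$. For a class $G=(r,xH,yH^2,zH^3)$, Riemann--Roch gives
\begin{align*}
\chi(G)&=12z+6y+3x+r, & \chi(\cE,G)&=60z+54y+27x+10r,\\
\chi(G,P)&=-24z-x, & \chi(G,\cE)&=-60z+6y-3x .
\end{align*}
By \eqref{eq:pr}, $\pr(G)=G+\chi(G)[\cL]-\chi(\cE,G)[\cE]$. Hence
\begin{equation}\label{eq:numerics}
\chi(\pr(G),P)=\rho,\qquad \chi(\pr(G),\cE[1])=-72z-48y-18x-6r=d-6\rho .
\end{equation}
In particular, $\pr(G)$ has rank $\pm\rho$ on $\Gamma$.

Next we identify $i^!\cE$; compare \cite[Lemma 2.9]{BF7}. Let $Q$ be the tautological quotient bundle. The proof of \cite[Lemma 3.3]{JLZ} gives a triangle $Q(-H)[1]\to i^!\cE\to\cE$. So
\[
\Hom(i^!\cE,i^!\cE)=\Hom(i^!\cE,\cE)=\CC,
\]
and $i^!\cE$ is a shift of a simple sheaf on $\Gamma$. Its rank is $\pm\chi(P,\cE)=\pm1$. After changing the equivalence by a shift and a twist, we may assume that $i^!\cE[1]=\oh_\Gamma$.

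By \eqref{eq:numerics}, the class $[\pr(\oh_x)]$ has rank $\pm3\neq 0$. The last assertion of Proposition~\ref{prop:compare} therefore gives an integer $j$ such that, for all $\lambda\gg0$, the objects of $\cQ(\phi_\lambda)$ have the form $K=V[j]$ with $V$ a semistable bundle. For these,
\[
\RHom(K,\cE[1])=\mathrm{R}\Gamma(\Gamma,V^\vee)[-j].
\]
For $K=\pr(\oh_X(kH))$, this complex vanishes in negative degrees, is nonzero in degree $0$, and has negative Euler characteristic by \eqref{eq:numerics}. Thus $j=0$.

It follows that $K\mapsto V^\vee$ identifies $\fM_\sigma(\xi)$ with the stack of semistable bundles of rank $\rho$ and degree $d$. It also identifies $\BN(\xi,n)$ with $B_\Gamma(\rho,d,n)$, since both are defined by the same Fitting ideal. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
On a smooth projective threefold, a Hilbert scheme of subschemes of dimension at most one is isomorphic to the moduli space of their ideal sheaves \cite[Theorem 2.7]{PT}. These sheaves are all stable. For $m$ points, we apply Theorem~\ref{thm:genus7} with
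\[
(r,x,y,z)=\Bigl(1,\ k,\ \frac{k^2}2,\ \frac{k^3}6-\frac m{12}\Bigr)
\]
and pass to coarse moduli spaces.
\end{proof}

\appendix
\section{Numerical computations}

We prove Lemma~\ref{lem:tilt}, using the coordinates of Section~\ref{sec:fano}. The statements about $\Coh^\beta(X)$ follow from the table there. So do those about $\nu$, in view of
\[
q[\cL']=\iota(\iota-t)>0,\qquad q[\cE\otimes\omega_X]=\iota\,a(\cE)\bigl(\iota+t-2\mu(\cE)\bigr)>0 .
\]
Line bundles are tilt-stable by (T2). So we may assume that $\iota=1$, and it remains to treat $\cE$ and $\cE(-H)[1]$. We use the following inequality.

\begin{Lem}[{\cite[Proposition 3.2]{Li19}}]\label{lem:li}
Let $\iota=1$ and $g\geq6$. Every tilt-stable object with $a\neq0$ satisfies
\[
\Delta/a^2\geq\min\Bigl\{\operatorname{dist}(\mu,\ZZ)^2,\ \frac3{2H^3}\Bigr\}.
\]
\end{Lem}

\subsection{The bundle $\cE$}
Suppose that $\cE$ is not tilt-stable at $s^0$. By (T2), it is strictly semistable at some point with $\beta=t/2$ and $\alpha\geq t/2$. Choose a Jordan--H\"older factor $G$ for which $a/b^\beta$ is at least its value on $\cE$. Then
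\[
a(G)>0,\qquad t/2<\mu(G)\leq\mu(\cE),\qquad b^\beta(G)<b^\beta(\cE).
\]
As $\alpha$ decreases, $\nu(G)$ grows at least as fast as $\nu(\cE)$. So $q[G]\geq0$, which means that $\Delta/a^2\leq\mu(\mu-t)<\mu^2$ for $G$. In each case $(1-\mu(\cE))^2>3/(2H^3)$. Hence Lemma~\ref{lem:li} gives $\mu(\mu-t)\geq3/(2H^3)$.

\begin{itemize}
\item If $g$ is even, this forces $\mu=\frac12$.
\item If $g=7$, it gives $0.557<\mu\leq\frac35$. The inequality $a(\mu-\frac16)<\frac{13}6$ gives $a\leq5$. So $\mu=\frac35$.
\item If $g=9$, it gives $0.645<\mu\leq\frac23$. The inequality $a(\mu-\frac14)<\frac54$ gives $a\leq3$. So $\mu=\frac23$.
\end{itemize}
In each case $\mu(G)=\mu(\cE)$. As $a(\cE)$ and $b(\cE)$ are coprime, this contradicts $b^\beta(G)<b^\beta(\cE)$.

\subsection{The object $\cE(-H)[1]$}
This object is tilt-stable for $\alpha\gg0$, and has $\mu<0$ and $c/a\geq0$. So its walls in the region $\beta>\mu$ surround the point $\mu+\sqrt\Delta/|a|\leq0$. If it were not tilt-stable at $s^0$, it would have a wall meeting $\beta=t/2$. That wall would cross $\beta=0$, where the Jordan--H\"older factors have positive integers $b$.

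If $g\neq7$, these integers add up to $1$, which is impossible. If $g=7$, then $(a,b,c)=(-5,2,0)$. There are two factors, each with $b=1$ and $2c=\alpha^2(a+\frac52)$. One of them has $a\leq-3$, hence $c<0$. It satisfies $\Delta/a^2<\mu^2\leq\frac19<\frac18$, which contradicts Lemma~\ref{lem:li}. This completes the proof of Lemma~\ref{lem:tilt}. \qed

\end{document}
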